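\documentclass{article}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\tree}[1]{\langle #1 \rangle}
\newcommand{\Pos}{\mathbb{N}_{+}}

\begin{document}

\title{A Counting Proof of the Lower Bound on Universal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Universal trees are the data structure behind quasipolynomial time value iteration for parity games. Fijalkow showed in 2018 that they cannot be much smaller than those built by Jurdzi{\'n}ski and Lazi{\'c}. We give a simpler proof of this lower bound.

Call a tree regular if nodes of equal depth have equally many children. Our proof rests on one identity: the number of leaves of any tree is the number of regular trees that embed into it. This is a known fact about shattering and standard monomials, restated for trees, and we prove it from scratch in a few lines.

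The lower bound then follows, both in its recursive form and in its closed form, by counting the regular trees with at most $n$ leaves.
\end{abstract}

\section{Introduction}

How large must a tree be in order to contain all small trees? This question entered the study of parity games shortly after 2017, the year in which Calude et al~\cite{CJKLS17} and then Jurdzi{\'n}ski and Lazi{\'c}~\cite{JL17} solved these games in quasipolynomial time. Fijalkow~\cite{Fij18} identified inside the second algorithm a \emph{universal tree}, which contains every ordered tree of height $h$ with at most $n$ leaves. He showed that each such tree yields a value iteration algorithm, whose running time is governed by the number of leaves of the tree. His main theorem is a quasipolynomial lower bound on this number. Czerwi{\'n}ski et al~\cite{CDFJLP19} later derived from it a lower bound for separating automata.

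\vskip1em
The proofs of this theorem that we know, in~\cite{Fij18}, \cite{CDFJLP19} and~\cite{CFGO22}, all follow the same induction over universal trees. For each threshold $\delta$, one builds a new tree by deleting the leaves, and then the parents of leaves which had fewer than $\delta$ children. One proves that the new tree is again universal, for smaller parameters, by grafting $\delta$ children onto each leaf of a test tree and transporting the embedding back. Summing over $\delta$ gives a recurrence. A second stage extracts a binomial coefficient from the recurrence, using two auxiliary functions together with a generating function in~\cite{Fij18}, or with Pascal's identity in~\cite{CDFJLP19}.

\vskip1em
We take universality out of the induction, and prove an identity which holds for every tree:
\begin{center}
\emph{a tree with $N$ leaves contains exactly $N$ different regular trees.}
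\end{center}
The induction simply splits the tree at its root. No tree is pruned or extended, and the parameter $n$ does not appear. The second stage is no longer needed either: the recurrence counts the tuples of $h$ positive integers with product at most $n$, and the binomial coefficient counts some of these tuples.

\vskip1em
The identity has a history in other fields. It is a relative of Pajor's form of the Sauer--Shelah lemma~\cite{Paj85}, by which a family of $N$ sets shatters at least $N$ sets. For binary trees it is the theorem of Anstee, R{\'o}nyai and Sali~\cite{ARS02} that such a family order-shatters exactly $N$ sets. For arbitrary degrees it is, in algebraic language, the recursive description of the lexicographic standard monomials of a finite set of points, due to Cerlienco and Mureddu~\cite{CM95} and Felszeghy, R{\'a}th and R{\'o}nyai~\cite{FRR06}. Related inequalities for trees were given by Walker~\cite{Wal22}. We claim no novelty for the identity, and we use none of these results. Our contribution is to show that it yields the whole of Fijalkow's theorem at once, a connection we have not found in the literature.

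\section{Definitions}
\label{sec:definitions}

We write $\Pos$ for the set of positive integers, and logarithms are in base $2$.

As in~\cite{Fij18}, trees are finite, rooted and ordered, with all their leaves at the same depth. So a \textit{tree} of height $0$ is a single leaf, and a tree of height $h \ge 1$ is a non-empty sequence $T = \tree{T_1,\ldots,T_m}$ of trees of height $h-1$, the subtrees below the root. We write $|T|$ for the number of leaves of $T$.

A tree $t$ \textit{embeds} into a tree $T$ of the same height if deleting nodes of $T$, while keeping the root and the order, can produce $t$. Spelled out inductively: a leaf embeds into a leaf, and $\tree{t_1,\ldots,t_k}$ embeds into $\tree{T_1,\ldots,T_m}$ if there are indices $i_1 < \cdots < i_k$ such that each $t_j$ embeds into $T_{i_j}$.

\begin{definition}[Universal trees]
Let $n,h \ge 1$. A tree $T$ of height $h$ is $(n,h)$-universal if every tree $t$ of height $h$ with $|t| \le n$ embeds into $T$.
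\end{definition}

\vskip1em
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:regular} proves the identity, and Section~\ref{sec:lower} deduces the lower bound. The proof consists of Lemma~\ref{lem:count} and Theorem~\ref{thm:lower} and relies on no outside result. The remainder of Section~\ref{sec:bounds} discusses how tight the bound is.

\section{Regular trees and shapes}
\label{sec:regular}

For $a = (a_1,\ldots,a_h) \in \Pos^h$, the \textit{regular tree} $R(a)$ is the tree of height $h$ in which the root has $a_1$ children, each of them has $a_2$ children, and so on. It has $a_1 a_2 \cdots a_h$ leaves. Note that for $k \in \Pos$ and $w \in \Pos^{h-1}$, the tree $R(k,w)$ consists of $k$ copies of $R(w)$ below a root.

\begin{definition}[Shapes]
The set of shapes of a tree $T$ of height $h$ is
\[
S(T) = \set{a \in \Pos^h \mid R(a) \text{ embeds into } T}.
\]
\end{definition}

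\begin{lemma}\label{lem:count}
Every tree $T$ has as many shapes as leaves: $|S(T)| = |T|$.
\end{lemma}

\begin{proof}
We use induction on the height. A tree of height $0$ has one leaf and one shape, the empty tuple.

Let $T = \tree{T_1,\ldots,T_m}$, and for a tuple $w$ let $c(w)$ be the number of indices $i$ such that $w \in S(T_i)$. To embed $R(k,w)$ into $T$ is to embed $R(w)$ into $k$ of the trees $T_i$. So $(k,w) \in S(T)$ if and only if $1 \le k \le c(w)$, and
\[
|S(T)| \;=\; \sum_{w} c(w) \;=\; \sum_{i=1}^m |S(T_i)| \;=\; \sum_{i=1}^m |T_i| \;=\; |T|.
\]
The second equality counts the pairs $(w,i)$ with $w \in S(T_i)$, and the third is the induction hypothesis.
\end{proof}

Figure~\ref{fig:shapes} gives an example. For height $2$, the lemma is the familiar fact that the cells of a Ferrers diagram can be counted by rows or by columns.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=.9cm]
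\fill (6,2) circle (2pt);
\foreach \px in {1,2.5,6,9,10.5}
  {\draw (6,2) -- (\px,1); \fill (\px,1) circle (2pt);}
\foreach \lx/\px/\sa/\sb in {1/1/1/1, 2/2.5/2/1, 3/2.5/1/2, 4/6/3/1, 5/6/2/2, 6/6/1/3, 7/6/1/4, 8/6/1/5, 9/9/4/1, 10/10.5/5/1, 11/10.5/3/2}
  {\draw (\px,1) -- (\lx,0); \fill (\lx,0) circle (2pt);
   \node[below] at (\lx,0) {\small $(\sa,\sb)$};}
\end{tikzpicture}
\caption{A $(5,2)$-universal tree with its $11$ leaves and $11$ shapes. The shape $(k,j)$ is written under the $j$\textsuperscript{th} leaf of the $k$\textsuperscript{th} subtree among those having at least $j$ leaves.}
\label{fig:shapes}
\end{figure}

\section{Bounds on universal trees}
\label{sec:bounds}

\subsection{The lower bound}
\label{sec:lower}

\begin{theorem}[{\cite[Theorem 5]{Fij18}}]\label{thm:lower}
Define $g$ by $g(n,1) = n$, $g(1,h) = 1$, and for $h \ge 2$
\[
g(n,h) = \sum_{\delta = 1}^n g(\lfloor n/\delta \rfloor, h-1).
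\]
For all $n,h \ge 1$, every $(n,h)$-universal tree $T$ satisfies
\[
|T| \;\ge\; g(n,h) \;\ge\; \binom{\lfloor \log(n) \rfloor + h - 1}{\lfloor \log(n) \rfloor}.
\]
\end{theorem}

The regular trees, which are our only test trees, are implicit in the original proof: they are what its grafting step produces when it is iterated. Its summation over $\delta$ is likewise the counterpart of the double counting in Lemma~\ref{lem:count}.

\begin{proof}
Let $A(n,h) = \set{a \in \Pos^h \mid a_1 \cdots a_h \le n}$. For $a \in A(n,h)$ the tree $R(a)$ has at most $n$ leaves, so it embeds into $T$. By Lemma~\ref{lem:count},
\[
|T| = |S(T)| \ge |A(n,h)|.
\]

We have $|A(n,h)| = g(n,h)$. Indeed $|A(n,1)| = n$ and $|A(1,h)| = 1$, and the tuples of $A(n,h)$ starting with $\delta$ are the $(\delta,w)$ with $w \in A(\lfloor n/\delta \rfloor, h-1)$.

Finally, let $p = \lfloor \log(n) \rfloor$. The set $A(n,h)$ contains $(2^{e_1},\ldots,2^{e_h})$ for each of the $\binom{p+h-1}{p}$ solutions of $e_1 + \cdots + e_h = p$ in non-negative integers.
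\end{proof}

\subsubsection*{Growth of the function $g$}

We recall why this bound is quasipolynomial and nearly tight. Let $n \ge 2$ and $p = \lfloor \log(n) \rfloor$, so that $p \ge \log(n)/2$. For $h \ge \log(n)$ we get
\[
g(n,h) \;\ge\; \binom{p+h-1}{p} \;\ge\; \left(\frac{h}{p}\right)^{p} \;\ge\; n^{\frac{1}{2} \log(h / \log(n))}.
\]
In the other direction, the construction of~\cite{JL17}, in the form given in~\cite[Theorem 4]{Fij18}, is an $(n,h)$-universal tree with at most $2^q \binom{q+h-1}{q}$ leaves, where $q = \lceil \log(n) \rceil$. Since $2^q \le 2n$ and
\[
\binom{q+h-1}{q} \;\le\; \binom{p+h}{p+1} \;=\; \frac{p+h}{p+1} \binom{p+h-1}{p} \;\le\; h \cdot g(n,h),
\]
this construction is optimal up to a factor $2nh$.

\subsection{The exact bound for unordered embeddings}

Say that an embedding is \textit{unordered} if, at each level, the indices $i_1,\ldots,i_k$ are only required to be distinct. For this notion the count of shapes gives the exact answer. The matching construction is the classical one of sorting subtrees by size, in the spirit of Gol'dberg and Livshits~\cite{GL68}.

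\begin{corollary}\label{cor:unordered}
The least number of leaves of a tree which is $(n,h)$-universal for unordered embeddings is exactly $g(n,h)$.
\end{corollary}

\begin{proof}
The proofs of Lemma~\ref{lem:count} and Theorem~\ref{thm:lower} apply word for word to unordered embeddings, which gives the lower bound.

Conversely, let $U(n,0)$ be a leaf, and let $U(n,h)$ have below its root the trees $U(\lfloor n/\delta \rfloor, h-1)$ for $\delta = 1,\ldots,n$. For $h \ge 1$ it has $g(n,h)$ leaves. Consider a tree of height $h$ with at most $n$ leaves, and sort the subtrees below its root by non-increasing number of leaves. There are at most $n$ of them, and the $\delta$\textsuperscript{th} one has at most $\lfloor n/\delta \rfloor$ leaves. By induction on $h$, it has an unordered embedding into $U(\lfloor n/\delta \rfloor, h-1)$.
\end{proof}

\section{Perspectives}

Lemma~\ref{lem:count} is not tied to a bound on the number of leaves. For any class of trees of height $h$, a tree containing all members of the class has at least as many leaves as the class has regular members. Lower bounds for restricted notions of universality can therefore be obtained by counting tuples.

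\vskip1em
Fijalkow~\cite{Fij18} conjectured that his version of the tree of Jurdzi{\'n}ski and Lazi{\'c} is the smallest universal tree. We do not settle this, but Corollary~\ref{cor:unordered} shows that any improvement on $g(n,h)$ must use the order on children, and hence test trees which are not regular. The gap is visible in Figure~\ref{fig:shapes}. This tree is a smallest $(5,2)$-universal tree~\cite{Fij18}, and regular test trees account for $g(5,2) = 10$ of its shapes. The eleventh is $(3,2)$, whose product is $6$. Which shapes of product larger than $n$ does the order force in general?

\end{document}
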